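# An explicit exponent for complex singularities of the 2D Euler equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations by Pauls, Matsumoto, Frisch and Bec indicate that, at short times, two-dimensional Euler flow generated by two modes $\mathbf p,\mathbf q$ has Fourier coefficients $C(\theta)k^{-\alpha}e^{-k\delta(\theta)}$, with a non-universal exponent. We prove this law and calculate the exponent when $|\mathbf p|/|\mathbf q|$ is small and the angle $\phi$ between the modes is obtuse. In the directions between $\mathbf p$ and the perpendicular to $\mathbf q$,

$$\alpha=\frac72-\frac{2}{1+\sqrt{1+4\cot^2\phi}}+O\!\left(\frac{|\mathbf p|}{|\mathbf q|}\right).$$

The corresponding singular arc is analytic, and the vorticity diverges there with exponent $\beta=7/2-\alpha$. The arc belongs to a streamline that ends at a stagnation point, where the contraction rate is $1/\beta$. The exponents of periodic two-mode flows are consequently dense in $[5/2,7/2]$. The proof treats the nonlinear equation and uses no numerical input.

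> *Big whirls have little whirls that feed on their velocity…*
> L. F. Richardson

## I. Introduction

Two-dimensional ideal flow has been known since the 1930s to stay smooth [1], and since the 1970s to stay analytic [2]. Neither theorem describes the complex singularities that limit its analyticity. These govern the small scales: their position sets the exponential decay of the spectrum, and their type sets the algebraic prefactor [3].

Frisch, Matsumoto and Bec [4,5] reduced the short-time problem for two initial modes to a similarity equation. Pauls, Matsumoto, Frisch and Bec [6], hereafter PMFB, solved it in high precision and found Fourier coefficients of the form

$$C(\theta)\,k^{-\alpha}e^{-k\delta(\theta)},\qquad \mathbf k=k(\cos\theta,\sin\theta). \tag{1}$$

They measured $\alpha\approx2.66$ for orthogonal modes and $\alpha\approx2.54$ for modes at 45 degrees. In passive scalar models they related the exponent to the strain at a stagnation point, an idea on which we rely. For the nonlinear flow they expected this point to recede to infinity, and they left open the derivation of $\alpha$ from the initial condition. Pauls [7] later obtained, again numerically, the values $5/2$ and $3$ for the parallel and antiparallel limits at wavenumber ratio 2.

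Here we treat widely separated wavenumbers at any obtuse angle. We prove (1) in a sector of directions, with $\alpha=7/2-\beta$ and

$$\beta=\frac{2}{1+\sqrt{1+4\cot^2\phi}}+O(\varepsilon),\qquad \varepsilon=\frac{|\mathbf p|}{|\mathbf q|}. \tag{2}$$

A real flow contains both $\mathbf q$ and $-\mathbf q$, so every non-orthogonal two-mode flow has an obtuse pair. Small $\varepsilon$ does not make the problem weakly nonlinear. It confines the nonlinearity to a thin layer, and $\beta$ differs by order one from the value 1 of the basic passive scalar model.

Section II states the result. Section III introduces streamline coordinates, and Section IV analyzes the limit $\varepsilon=0$. Section V continues the solution for $\varepsilon>0$ up to its singular streamline. Section VI deduces the Fourier asymptotics, and Section VII lists what remains open. An estimate for an ordinary differential equation is proved in the Appendix.

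## II. Short-time asymptotics and the main result

Consider $\partial_t\nabla^2\Psi=J(\Psi,\nabla^2\Psi)$, where $J$ is the Jacobian, with

$$\Psi_0=h_1e^{-i\mathbf p\cdot\mathbf x}+h_2e^{-i\mathbf q\cdot\mathbf x}+\text{c.c.},\qquad D=\mathbf p\wedge\mathbf q\neq0 .$$

Put $c=\cos\phi$ and $\sigma=\sin\phi$. The short-time régime of [4–7] is the solution obtained by dropping the conjugate modes. It has the form

$$\Psi=\frac{F(X,Y)}{Dt},\qquad F=-X+Y+\sum_{m,n\ge1}F_{mn}X^mY^n, \tag{3}$$

where $X=-Dth_1e^{-i\mathbf p\cdot\mathbf x}=e^{y_1}$ and $Y=Dth_2e^{-i\mathbf q\cdot\mathbf x}=e^{y_2}$. With derivatives taken in $y$, the function $\psi=y_1-y_2+F$ satisfies the pseudo-hydrodynamic equation

$$J(\psi,\omega)=\omega,\qquad \omega=\mathcal L\psi,\qquad \mathcal L=(\varepsilon\partial_1+c\partial_2)^2+\sigma^2\partial_2^2 . \tag{4}$$

This determines $F_{mn}$ by recursion on $m+n$. For $\mathbf k=m\mathbf p+n\mathbf q$, the coefficient of $e^{-i\mathbf k\cdot\mathbf x}$ in the real flow is $(Dt)^{m+n-1}(-h_1)^mh_2^nF_{mn}+O(t^{m+n})$. When $c<0$, the condition $\mathbf k\cdot\mathbf q<0$ reads $\varepsilon m/n>1/|c|$.

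**Theorem.** *Fix $\phi\in(\pi/2,\pi)$ and a compact interval $\mathcal J\subset(1/|c|,\infty)$. For every sufficiently small $\varepsilon>0$ there is a number $\beta\in(0,1)$, satisfying (2), with the following properties.*

1. *As $k\to\infty$, uniformly for $\varepsilon m/n\in\mathcal J$,*
$$F_{mn}=C(\theta)\,k^{\beta-7/2}e^{-k\delta(\theta)}(1+o(1)),$$
*where $C>0$ and $\delta$ are real analytic.*
2. *In the real $y$-plane, the boundary arc of the domain of convergence that has these normals $(m,n)$ is analytic and strictly convex. On approaching it, $\omega$ is asymptotic to a positive multiple of $(\text{distance})^{-\beta}$.*
3. *This arc lies on a streamline of the pseudo-velocity $(\partial_2\psi,-\partial_1\psi)$ that ends at a stagnation point at finite distance. The contraction rate along the streamline at that point is $1/\beta$.*

**Corollary.** *The exponents $\alpha$ occurring in the short-time régime of real periodic two-mode flows are dense in $[5/2,7/2]$.*

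Indeed, the leading term of (2) runs through $(0,1)$, angles between integer vectors are dense, and $\mathbf q$ may be multiplied by any large integer.

For example, let $\Psi_0=\cos(x_1+x_2)+\cos Kx_2$, whose acute pair PMFB studied for $K\le4$. Its obtuse pair is $(1,1)$, $(0,-K)$. In closed subsectors of $0<k_2<k_1$ we obtain

$$\alpha=4-\tfrac12\sqrt5+O(1/K),$$

with limit $2.88\ldots$. For $\cos(x_1+2x_2)+\cos Kx_2$ the limit is $(29-\sqrt{17})/8$, which exceeds 3.

Throughout, $\phi$ is fixed and constants denoted by $C$ are independent of $\varepsilon$. A superscript $\circ$ refers to $\varepsilon=0$.

## III. Streamline coordinates

### A. The equations

Following von Mises [8], we use the stream function as a coordinate. Write $F=-X+H$ and $Z=Ye^{-H}$. Formal inversion gives $H=G(X,Z)$, a series divisible by $Z$. Set

$$\xi=\varepsilon X=e^{\ell},\qquad z=Ze^X=\xi\mu,\qquad \mu=e^s .$$

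Then $s=-\psi-\ln\varepsilon$ and $y_2=\ell+s-X+G$. In the coordinates $(\ell,s)$,

$$\partial_s=Z\partial_Z=z\partial_z,\qquad \partial_\ell=X\partial_X+(1-X)Z\partial_Z=\xi\partial_\xi+z\partial_z . \tag{5}$$

Define

$$u=\frac1{1+G_s},\quad g=c-\varepsilon+\xi-\varepsilon G_\ell,\quad N=\sqrt{g^2+\sigma^2},\quad v=uN. \tag{6}$$

Here $g$ measures the slope of a streamline and $v$ the speed along it. The chain rule gives $\partial_2=u\partial_s$ and $\varepsilon\partial_1+c\partial_2=\varepsilon\partial_\ell+ug\partial_s$. Hence (4) becomes

$$-\omega=(v^2/2)_s+\varepsilon(ug)_\ell,\qquad u\,\omega_\ell=\omega . \tag{7}$$

Introduce the pressure gradient $f=uN^2-(v^2/2)_\ell$. We obtain the closed system

$$v_\ell=N-\frac fv,\qquad g_s=-\varepsilon\Big(\frac Nv\Big)_\ell,\qquad f_s=\varepsilon\Big[\Big(\frac{vg}N\Big)_\ell-g\Big]_\ell . \tag{8}$$

The first two equations follow from the definitions. For the third, (7) gives $f_s=(uN^2)_s+\omega/u+\varepsilon(ug)_{\ell\ell}$, and

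$$(uN^2)_s+\omega/u=ugg_s-\varepsilon(ug)_\ell/u=-\varepsilon g_\ell .$$

### B. A region of convergence uniform in $\varepsilon$

Let $M=1+2c\xi+\xi^2$.

**Lemma 1.** *Given $L$, there are $\eta_0,z_0,\chi_0>0$ such that the following holds for small $\varepsilon$.*

*(a) $G$ continues holomorphically to $\mathcal S=\{0<|\xi|<L,\ |\arg\xi|<\eta_0,\ |z|<z_0\}$. There $\operatorname{Re}M\ge\sigma^2/2$, $|G|\le C|z|$ and*

$$u=u^\circ+O(\varepsilon),\qquad g=c+\xi+O(\varepsilon),\qquad f=1+c\xi+O(\varepsilon). \tag{9}$$

*These estimates may be differentiated in $\ell$ and $s$. The function $u^\circ=1-z/M+O(z^2)$ is independent of $\varepsilon$.*

*(b) $H$ is holomorphic and $|H|\le1$ for*

$$|\xi|<L,\qquad |Y|<z_0\exp\big[-|X|+\chi_0(|X|-\operatorname{Re}X)\big]. \tag{10}$$

*Proof.* The operator $\partial_\ell$ multiplies a monomial in $(\xi,z)$ by its degree. On series divisible by $Z$ it has the inverse

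$$\partial_\ell^{-1}\varphi=\int_0^1\varphi\big(\varsigma X,\varsigma Ze^{(1-\varsigma)X}\big)\frac{d\varsigma}\varsigma .$$

By (7), the series $\omega\exp(-\partial_\ell^{-1}G_s)$ is fixed by $\partial_\ell$. It therefore equals its linear part, $z-\varepsilon\xi$. Thus

$$u^3N^2G_{ss}+2\varepsilon u^2gG_{\ell s}+\varepsilon^2uG_{\ell\ell}-\varepsilon\xi u=(z-\varepsilon\xi)\exp(\partial_\ell^{-1}G_s). \tag{11}$$

The part of the left side that is linear in $G$ is $\mathcal L_ZG$, where

$$\mathcal L_Z=(\varepsilon X\partial_X+cZ\partial_Z)^2+\sigma^2(Z\partial_Z)^2 .$$

Its symbol on $X^mZ^n$ is at least $(1-|c|)(\varepsilon^2m^2+n^2)$.

For complex $\lambda$ near 1, the series $G^\lambda(\xi,z)=G(\lambda\xi,\lambda z)$ solves (6) and (11) with the explicit factors $\xi,z$ replaced by $\lambda\xi,\lambda z$. Write this equation as

$$\mathcal L_ZG^\lambda=\lambda z+\mathcal N(G^\lambda),\qquad \mathcal N(0)=0 .$$

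Every term of $\mathcal N$ is nonlinear or carries a factor $\xi$ or $z$. The formal solution is therefore unique, by induction on the degree.

We use the Banach algebra norm

$$\|\varphi\|=\sup_{0\le X\le2L/\varepsilon}\ \sum|\varphi_{mn}|X^m(z_1e^{-X})^n ,$$

for which $\|\xi\|=2L$ and $\|z\|=z_1$. On series divisible by $Z$, the integral formula gives $\|\partial_\ell^{-1}\|\le1$. Also $\varepsilon\partial_\ell=\varepsilon X\partial_X+(\varepsilon-\xi)Z\partial_Z$. Hence $G$, and its derivatives of order at most two with respect to $\partial_s$ and $\varepsilon\partial_\ell$, have norm at most $C\|\mathcal L_ZG\|$.

On the ball $\|\mathcal L_ZG\|\le4z_1$, the map $\mathcal N$ thus has Lipschitz constant $C(z_1+\varepsilon+|\lambda-1|)$. Once this is below $1/2$, the contraction principle gives $\|G^\lambda\|+\|G^\lambda_s\|\le Cz_1$. We take $Cz_1\le1/2$. Then $G$ is holomorphic, with this bound, on

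$$|\xi/\lambda|<2L,\qquad |z/\lambda|<z_1\exp\big[\operatorname{Re}(X/\lambda)-|X/\lambda|\big].$$

These domains are star-shaped in $(\xi,z)$, so the continuations agree.

A fixed real $\lambda>1$ gives (b), with $\chi_0=1-1/\lambda$. Indeed, by the argument principle, $Y=Ze^G$ is invertible for $|Y|$ less than half the available radius in $Z$.

The values $|\lambda|=1$ give a sector as in (a), which we may shrink finitely many times. The Schwarz lemma and Cauchy's estimates bound $G$ and its derivatives there by $C|z|$. For $V=G_s$, equation (11) then reads

$$V=\partial_s^{-1}\big[zM^{-1}(1+V)^3\exp(\partial_\ell^{-1}V)\big]+O(\varepsilon|z|).$$

Both inverse operators have norm at most one for the norm $\sup|V/z|$. For small $z_0$, the right side without its error term is a contraction on a fixed ball containing $V$. Its fixed point $V^\circ=z/M+O(z^2)$ satisfies $V-V^\circ=O(\varepsilon|z|)$. This proves (9) for $u$, and the estimate for $g$ follows from (6). Finally, $f=1+c\xi+O(\varepsilon)$ at $z=0$, and $f_s=O(\varepsilon|z|)$ by (8). ∎

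We denote the functions on $\mathcal S$ by $v^{\rm in},g^{\rm in},f^{\rm in}$, with arguments $(\ell,s)$.

## IV. The thin-layer limit

### A. Separatrices

Consider $v_x=N-f/v$ with real coefficients $0<N\in C^\iota$ and $f\in C^{1+\iota}$, where $0<\iota<1$. Suppose that $f(0)=0$ and $\kappa=-f'(0)/N(0)^2>0$. Define

$$a=\frac{1+\sqrt{1+4\kappa}}2,\quad b=a-1,\quad \gamma=\frac ab,\quad \nu=1+\gamma,\quad \beta=\frac1a . \tag{12}$$

Then $ab=\kappa$, $\nu>2$ and $1/\gamma=1-\beta$. Near $x=0$ there is a solution

$$v_*(x)=N(0)\,|x|\,\big(1+O(|x|^\iota)\big)\times\begin{cases}b,&x<0,\\ a,&x>0.\end{cases} \tag{13}$$

To see this, put $j=v/x$, so that $xj'=\mathcal F(x,j):=N-j-f/(xj)$. The zeros of $\mathcal F(0,\cdot)$ are $j_0=aN(0)$ and $j_0=-bN(0)$. At each of them $\varpi=-\mathcal F_j(0,j_0)$ is positive. On a short interval, the equation

$$j(x)=j_0+\int_0^1\varsigma^{\varpi-1}\big[\mathcal F(\cdot,j)+\varpi(j-j_0)\big](\varsigma x)\,d\varsigma$$

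is solved by contraction. This gives (13), and shows that $v_*/x$ depends continuously on $(N,f/x)$ in the uniform norm.

### B. Continuation to a slit plane

By Lemma 1, $v^\circ=u^\circ\sqrt M$ solves the first equation of (8) with $N=\sqrt M$ and $f=1+c\xi$. This $f$ vanishes at $\ell_*^\circ=-\ln|c|$, where $f_\ell=-1$ and $M=\tan^2\phi$. Therefore

$$\kappa^\circ=\cot^2\phi ,$$

which is the origin of (2). The quantity $\mathcal E=M(1-u^2)/2$, evaluated at $u=u^\circ$, satisfies

$$\mathcal E_\ell=M(1-u),\qquad u=\sqrt{1-2\mathcal E/M},\qquad \mathcal E=z+O(z^2). \tag{14}$$

**Lemma 2.** *The left separatrix is the streamline $\mu=\mu_*^\circ$ for some $\mu_*^\circ=e^{s_*^\circ}>0$. For all real $\ell$, the function $u^\circ$ is holomorphic in $\mu\in\mathbb C\setminus[\mu_*^\circ,\infty)$, with*

$$\operatorname{Re}u^\circ>0,\qquad \operatorname{Im}u^\circ\,\operatorname{Im}\mu\le0 .$$

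*For $\mu<0$ we have $1\le u^\circ\le C\ln(2+|\mu|)$, locally uniformly in $\ell$.*

*Proof.* We have $(v^2/2)_\ell=vN-f$, with $f>0$ to the left of $\ell_*^\circ$ and $f<0$ to the right. So neither separatrix can reach $v=0$ when followed away from $\ell_*^\circ$. Neither can cross the solution $u=1$. Hence both are global, with $0<u_*<1$.

Since $(\ln\mathcal E_*)_\ell=2/(1+u_*)\ge1$, we have $\mathcal E_*\to0$ as $\ell\to-\infty$. For small $\xi$, the map $z\mapsto\mathcal E$ is increasing and covers a fixed interval about 0. This identifies $\mu_*^\circ$.

For real $\mu<\mu_*^\circ$, the difference $\mathcal E_*-\mathcal E$ is initially positive and increases by (14). Hence $u>u_*\ge0$ for all $\ell$. For $\operatorname{Im}\mu>0$, the quantity $\operatorname{Im}\mathcal E$ is initially positive. The principal square root then has $\operatorname{Im}u<0$, so $\operatorname{Im}\mathcal E$ increases. The right side of (14) is sublinear in $\mathcal E$, so these solutions are global. They depend holomorphically on $\mu$.

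For $\mu<0$ we have $u>1$, so $v_\ell$ is bounded when $\ell$ is bounded above. Integrating from $|z|=z_0/2$ gives the logarithmic bound. ∎

## V. The flow up to the singular streamline

Put $x=\ell-\ell_*$ and $\tau=s_*-s$, where the real numbers $\ell_*,s_*$ are to be determined. The system (8) becomes

$$v_x=N-\frac fv,\qquad g_\tau=\varepsilon\Big(\frac Nv\Big)_x,\qquad f_\tau=-\varepsilon\Big[\Big(\frac{vg}N\Big)_x-g\Big]_x . \tag{15}$$

The limiting coefficients are $g^\circ=c-e^x/c$ and $f^\circ=1-e^x$. The system loses derivatives, and $v$ vanishes at $x=\tau=0$. We handle both difficulties with weights of Nagumo type [9], on a complex domain that narrows to this point.

### A. Domain and weights

Let $x_+>0$, $R>0$ and $0<\vartheta<\pi/4$ be arbitrary. Apply Lemma 1 with $L=\exp(\ell_*^\circ+4x_++2)$. Choose $x_-<0$ and $T>4(R+8)$ so large in modulus that, for $(\ell_*,s_*)$ near $(\ell_*^\circ,s_*^\circ)$, the following points lie in $\mathcal S$:

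- those with $x=x_-$ and $\operatorname{Re}\tau\ge-R-2$;
- those with $\operatorname{Re}x\le4x_++1$, $|\operatorname{Im}x|<\eta_0$ and $\operatorname{Re}\tau\ge T/2-1$.

Since $u^\circ=1-z/M+O(z^2)$, we may also require $v^\circ_s<0$ at $(x_-,0)$.

Take the interior of the convex hull of the point $T$ and the rectangle $[-R-1,T/2]+i[-4,4]$. Remove the closed sector $|\arg(-\tau)|\le\vartheta$ and call the result $\mathcal T$. If $\tau\in\mathcal T$, the segments $(0,\tau]$ and $[\tau,T)$ lie in $\mathcal T$.

Since $\nu^\circ>2$, we can fix $\iota\in(0,1)$ and $\nu_1$ with

$$\max\{2+2\iota,\ (1-\iota)\nu^\circ\}<\nu_1<\nu^\circ .$$

For a small $\eta$, fixed below independently of $\varepsilon$, define

$$r=\Big(\frac{|\tau|+\operatorname{Re}\tau}{2T}\Big)^{1/\nu_1},\quad \rho=|\operatorname{Re}x|+r,\quad \mathfrak d=1+r^\iota-\frac{|\operatorname{Im}x|}{\eta\rho}-\max_\pm\frac{\operatorname{Re}x}{2x_\pm}. \tag{16}$$

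Our domain is $\mathcal U=\{\tau\in\mathcal T,\ \mathfrak d>0\}$. We have $r\asymp|\tau|^{1/\nu_1}$, and $\mathfrak d\ge1/2$ for $x\in[x_-,x_+]$. For small $\eta$, all $x$-slices lie in one compact subset of

$$\mathcal V=\{4x_--1<\operatorname{Re}x<4x_++1,\ |\operatorname{Im}x|<\eta_0\}.$$

The weights have two properties. First, $\rho$ and $\mathfrak d$ vary by bounded factors on $x$-discs whose radius is a small multiple of $\rho\mathfrak d$. By Cauchy's estimate, each $x$-derivative therefore costs a factor $C/(\rho\mathfrak d)$.

Second, the derivative of $|\tau|+\operatorname{Re}\tau$ along the vector $T-\tau$ equals $(1+\cos\arg\tau)(T-|\tau|)$. On $\mathcal T$ this is comparable to $|T-\tau|$. So $r$, $\rho$ and $\mathfrak d$ increase along $[\tau,T)$, and

$$\rho^{-2-\iota}|d\tau|\le Cr^{\nu_1-3-\iota}dr\le C\,d(r^\iota)\le C\,d\mathfrak d .$$

Consequently

$$\int_\tau^T\rho^{-2-\iota}\mathfrak d^{-j}\,|d\tau'|\le\begin{cases}C,&j<1,\\ C\,\mathfrak d(x,\tau)^{1-j},&j>1.\end{cases} \tag{17}$$

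### B. A class of slopes and pressures

Let $\mathcal K$ consist of the pairs $(g,f)$ that are holomorphic on $\mathcal U$, real at real points, and satisfy

$$|g_\tau|\le\sqrt\varepsilon\,\rho^{-2}\mathfrak d^{-1/2},\qquad |f_\tau|\le\sqrt\varepsilon\,\rho^{-1}\mathfrak d^{-3/2},\qquad \lim_{\tau\to0}f(0,\tau)=0. \tag{18}$$

We also require their limits at $\tau=T$ to extend holomorphically to $\mathcal V$, within $\sqrt\varepsilon$ of $(g^\circ,f^\circ)$.

Write $\tilde g=g-g^\circ$ and $\tilde f=f-f^\circ$. Cauchy's estimate, (17) and the monotonicity of $\rho$ give

$$\begin{aligned}|\tilde g|&\le C\sqrt\varepsilon,& |\tilde g_x|&\le C\sqrt\varepsilon\,\rho^{\iota-1}\mathfrak d^{-1/2},\\ |\tilde f_x|&\le C\sqrt\varepsilon\,\mathfrak d^{-3/2},\qquad& |\tilde f_{xx}|&\le C\sqrt\varepsilon\,\rho^{\iota-1}\mathfrak d^{-5/2}.\end{aligned} \tag{19}$$

Since $\nu_1>2$, the bounds (18) are integrable at $\tau=0$. On $[x_-,x_+]$ there are therefore limits $g_*,f_*,N_*$ as $\tau\to0$, with

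$$|N-N_*|\le C\sqrt\varepsilon\,|\tau|\rho^{-2},\qquad |f-f_*|\le C\sqrt\varepsilon\,|\tau|\rho^{-1}. \tag{20}$$

By (19), $g_*-g^\circ$ is $O(\sqrt\varepsilon)$ in $C^\iota[x_-,x_+]$, and $f_*-f^\circ$ is $O(\sqrt\varepsilon)$ in $C^{1+\iota}[x_-,x_+]$. By (20), $|f(0,\tau)|\le C\sqrt\varepsilon\,r$. Integrating $\tilde f_x$ from $x=0$, first horizontally and then vertically, gives

$$|\tilde f|\le C\sqrt\varepsilon\,\rho\,\mathfrak d^{-1/2}. \tag{21}$$

The set $\mathcal K$ is nonempty and convex. By Montel's theorem it is compact for locally uniform convergence.

Take $(g,f)\in\mathcal K$ and $|\ell_*-\ell_*^\circ|\le\sqrt\varepsilon$. Let the numbers (12) and the separatrix $v_*$ be those of $(N_*,f_*)$. By continuous dependence, $v_*$ exists on $[x_-,x_+]$ and is close to $v_*^\circ$. There is then a unique $s_*$ near $s_*^\circ$ with $v^{\rm in}(\ell_*+x_-,s_*)=v_*(x_-)$. Define $v$ by the first equation of (15) and

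$$v(x_-,\tau)=v^{\rm in}(\ell_*+x_-,s_*-\tau).$$

By (13), the equation $\Phi'=f_*\Phi/v_*^2$ has a positive solution on $x\ne0$ such that $\Phi\sim|x|^{-\gamma}$ as $x\to0^-$ and $\Phi\sim x^{-1/\gamma}$ as $x\to0^+$. Set

$$\mathcal R=N-N_*-\frac{f-f_*}{v_*},\qquad \hat\tau=\frac{v-v_*}{\Phi}\Big|_{x_-}+\int_{x_-}^0\frac{\mathcal R}{\Phi}\,dx. \tag{22}$$

The integral converges because $|\mathcal R|\le C\sqrt\varepsilon\,|\tau|x^{-2}$ and $\gamma>1$.

**Lemma 3.** *For small $\varepsilon\ge0$, the function $v$ exists on $[x_-,x_+]\times\mathcal T$ and $|v|\asymp|x|+|\tau|^{1/\nu}$. As $\tau\to0$ we have $|\hat\tau|\asymp|\tau|$ and*

$$v-v_*=\begin{cases}O(\tau),&x<0,\\ \big[(a+b)N_*(0)\big]^{\beta}\,\Phi(x)\,\hat\tau^{1-\beta}(1+o(1)),&x>0.\end{cases} \tag{23}$$

*Moreover $v\to v^\circ$ as $\varepsilon\to0$, uniformly in $\tau$. All estimates are uniform in $(g,f,\ell_*)$ and $\varepsilon$, and the last two assertions are uniform for $x$ bounded away from 0.*

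The proof is in the Appendix. The parameter $\eta$ enters it only through the factors $C\sqrt\varepsilon$ in (19) and (20). Its constants are therefore independent of $\eta$ once $\varepsilon$ is small in terms of $\eta$.

### C. The fixed point

We first extend $v$ to $\mathcal U$. At real points outside $[x_-,x_+]$, the function $v^\circ$ is bounded away from zero. The perturbation of the coefficients is small in $L^1$ there, by (19) and (21). Gronwall's inequality keeps $v$ close to $v^\circ$. Since $(1-\iota)\nu<\nu_1<\nu$ for small $\varepsilon$, we obtain $c_1\rho\le|v|\le C\rho^{1-\iota}$ for all real $x$ in the domain.

Now move vertically. As long as $|v|\ge c_1\rho/2$, equations (15) and (21) give $|v_x|\le C_1\mathfrak d^{-1/2}$. For small $\varepsilon$, neither $c_1$ nor $C_1$ depends on $\eta$. The integral of $\mathfrak d^{-1/2}$ over the vertical segment is at most $3\eta\rho$. We now fix $\eta<c_1/(6C_1)$. Then $v$ is holomorphic on $\mathcal U$, and

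$$c_1\rho/2\le|v|\le C\rho^{1-\iota},\qquad |v_x|\le C\mathfrak d^{-1/2}.$$

Together with (19), this yields

$$|(N/v)_x|\le C\rho^{-2}\mathfrak d^{-1/2},\qquad |(vg/N)_x-g|\le C\mathfrak d^{-1/2}. \tag{24}$$

Define a new pair by

$$\begin{aligned}\hat g&=g^{\rm in}(\hat\ell_*+x,s_*-T)+\varepsilon\int_T^\tau(N/v)_x\,d\tau',\\ \hat f&=f^{\rm in}(\hat\ell_*+x,s_*-T)-\varepsilon\int_T^\tau\big[(vg/N)_x-g\big]_x\,d\tau',\end{aligned} \tag{25}$$

where $\hat\ell_*$ is chosen to make $\hat f(0,0)=0$. By (17), (24) and Cauchy's estimate, the last integral is bounded at $(0,0)$. Hence (9) gives a unique real choice near $\ell_*^\circ$, and $\hat\ell_*=\ell_*^\circ+O(\varepsilon)$.

By (9) and (24), the triple $(\hat g,\hat f,\hat\ell_*)$ satisfies all the defining bounds with $C\varepsilon$ in place of $\sqrt\varepsilon$. Thus (25) maps a compact convex set into itself.

The map is continuous. By (20) and the uniform Hölder bounds, convergence in $\mathcal K$ implies uniform convergence of $N_*$ and $f_*/x$. Then $v_*$, $s_*$ and $v$ converge by continuous dependence, and the integrals converge by domination.

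The Schauder–Tychonoff theorem provides a fixed point, which solves (15). At this point (19) holds with $C\varepsilon$ in place of $\sqrt\varepsilon$. Hence $\kappa=\cot^2\phi+O(\varepsilon)$, and $\beta=1/a$ satisfies (2).

### D. Identification and local expansion

The fixed point and the solution of Lemma 1 have the same $(g,f)$ at $\tau=T$ and the same $v$ at $x=x_-$. For real $\tau$ near $T$, let $\mathcal D_\varsigma(\tau)$ be the supremum of their differences in $g$, $g_x$ and $f$ over the complex $\varsigma$-neighborhood of $[x_-,x_+]$. Gronwall's inequality bounds the differences in $v$ and $v_x$ by $C\mathcal D_\varsigma$. Then (15) gives

$$\mathcal D_{\varsigma'}(\tau)\le\frac C{\varsigma-\varsigma'}\int_\tau^T\mathcal D_\varsigma\,d\tau' .$$

Iterating $j$ times with equal steps in $\varsigma$ bounds the difference by $C[Cj(T-\tau)]^j/j!$. This tends to zero for $\tau$ near $T$. By analyticity, the fixed point is a continuation of the Euler solution.

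Near each real $x\ne0$ in $[x_-,x_+]$, the functions $g$, $v$ and $1/v$ are bounded on a complex disc independent of $\tau$. They converge on the real axis as $\tau\to0$. By Vitali's theorem they converge on the disc, with all $x$-derivatives. By (15), $g_\tau$ and $f_\tau$ converge as well.

Dominated convergence in (22) now shows that $\hat\tau/\tau$ has a limit. This limit is real and equals $-v_s^{\rm in}/\Phi(x_-)+O(\varepsilon)$, so it is positive.

For $x>0$, Gronwall's inequality bounds $(v-v_*)/\tau^{1-\beta}$ on the same discs, since the coefficients vary there by $O(\tau)$. Vitali's theorem extends (23) to these discs. With $u_*=v_*/N_*$, we obtain

$$\frac1u=\frac1{u_*(x)}-A(x)\,\tau^{1-\beta}+o(|\tau|^{1-\beta}), \tag{26}$$

locally uniformly near $(0,x_+)$. The function $A$ is holomorphic, and positive for real $x$.

## VI. From the $y$-plane to Fourier space

### A. No other singularity is as close

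We cannot appeal to positivity of all coefficients, because the recursion gives $F_{12}<0$ when $\varepsilon<\min(1,2|c|)$. We use Lemma 2 instead.

Fix a compact interval $\mathcal X\subset(0,\infty)$ whose interior contains $\ln(|c|\mathcal J)$, and take $x_+>\max\mathcal X$. Continue $G$ by $G_s=1/u-1$. Since $\partial_sy_2=1/u$,

$$Y=Y_*e^{-\zeta},\qquad \zeta=\int_0^\tau\frac{d\tau'}u,\qquad Y_*=e^{-P(\ell)},\qquad P=\frac{e^\ell}\varepsilon-w(\ell).$$

Here $w=\ell+s_*+G|_{\tau=0}$ is holomorphic and bounded for $x$ in a complex neighborhood of $\mathcal X$, uniformly in $\varepsilon$.

Consider first $\varepsilon=0$ and $x\in\mathcal X$. Lemma 3, with any preliminary $R$ and $\vartheta$, gives $\zeta^\circ\sim\tau/u_*^\circ$ for $|\arg\tau|\le3\pi/4$. So $\operatorname{Re}\zeta^\circ$ is at most a negative multiple of $|\tau|$ on the segments from 0 to $\tau_0(-1\pm i)$, for some small $\tau_0>0$.

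By Lemma 2, in the strip $0<\operatorname{Im}\tau\le\pi$ the function $\operatorname{Re}\zeta^\circ$ is nondecreasing in both $\operatorname{Re}\tau$ and $\operatorname{Im}\tau$. The logarithmic bound on $u^\circ$ shows that $\operatorname{Re}\zeta^\circ(-R+i\pi)\to-\infty$ as $R\to\infty$.

Let $\Pi$ be the polygonal line through $0$, $\tau_0(-1+i)$, $-R+i\tau_0$, $-R+i\pi$, together with its complex conjugate. For large $R$, the preceding facts and compactness give

$$\operatorname{Re}\zeta\le-c_2|\tau|,\qquad |\zeta|\le C|\tau|\qquad\text{on }\Pi, \tag{27}$$

with $c_2>0$. Fix this $R$, and fix $\vartheta$ so small that $\Pi\setminus\{0\}\subset\mathcal T$.

By Lemma 3 and (24), $1/u(x,\tau)$ is uniformly close to $1/u^\circ(\operatorname{Re}x,\tau)$ when $\varepsilon$ and $\operatorname{Im}x$ are small. Therefore (27) persists, with a smaller $c_2$, for small $\varepsilon$, $\operatorname{Re}x\in\mathcal X$ and $|\operatorname{Im}x|\le\eta_1$. The number $\eta_1>0$ is independent of $\varepsilon$.

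The image of $\Pi$ under $\mu=e^{s_*-\tau}$ bounds a Jordan domain $\Omega$ containing 0. The function $G$ is single-valued on $\Omega$, because its periodicity for large $\operatorname{Re}\tau$ propagates along $\operatorname{Im}\tau=\pm\pi$. So $Y=e^{-X}\xi\mu e^G$ is holomorphic in $\Omega$, continuous on its closure, and has exactly one zero, which is simple.

By (27), the image $Y(\partial\Omega)$ avoids a domain

$$\Delta=\big\{Y\ne Y_*:\ |Y/Y_*|<1+c_3,\ |\arg(Y/Y_*-1)|>\pi/2-c_3\big\},$$

with $c_3>0$ small. By the argument principle, every point of $\Delta$ has exactly one preimage in $\Omega$. Hence $H$ is holomorphic and bounded on $\Delta$.

Integrating (26) gives

$$\zeta=\frac\tau{u_*}-\frac{A\,\tau^{2-\beta}}{2-\beta}+o(|\tau|^{2-\beta}).$$

By Rouché's theorem, the preimage of a point of $\Delta$ near $Y_*$ has $\tau\sim u_*\zeta$. Also $H=y_2+X-\ell-s=H_*-\zeta+\tau$, where $H_*=G|_{\tau=0}$. Therefore

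$$H=H_*+(u_*-1)\zeta+B\zeta^{2-\beta}+o(|\zeta|^{2-\beta}),\qquad B=\frac{Au_*^{3-\beta}}{2-\beta}, \tag{28}$$

uniformly in the indicated $x$. Here $\zeta=\ln(Y_*/Y)$, and $B>0$ for real $x$.

### B. The Fourier coefficients

We use the transfer theorem of Flajolet and Odlyzko [10]. Suppose a function holomorphic in $\Delta$ equals a polynomial plus $(B+o(1))(1-Y/Y_*)^{j}$ as $Y\to Y_*$, with $j$ not an integer. Then its $n$th Taylor coefficient is $Y_*^{-n}n^{-j-1}[B/\Gamma(-j)+o(1)]$. The proof, by a contour integral, is uniform for bounded families with uniform remainders.

Write $H=\sum_nH_n(X)Y^n$. For $|\arg X|\le\eta_1$, equation (28) gives

$$H_n=\frac{B}{\Gamma(\beta-2)}\,n^{\beta-3}e^{nP(\ell)}(1+o(1)). \tag{29}$$

On the rest of the circle $|X|=\text{const}$, Lemma 1(b) gives

$$|H_n|\le z_0^{-n}\exp\big(n|X|\,[1-\chi_0(1-\cos\eta_1)]\big).$$

Since $|X|\ge1/\varepsilon$ and $w$ is bounded, this is exponentially smaller than $e^{nP(\operatorname{Re}\ell)}$ for small $\varepsilon$.

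It remains to apply the saddle-point method, as is standard for bivariate series [11]. We have $\varepsilon P'=\xi+O(\varepsilon)$ and $\varepsilon P''=\xi+O(\varepsilon)$. For $\varepsilon m/n\in\mathcal J$ there is thus a unique real $\ell$, with $x\in\mathcal X$, such that $P'(\ell)=m/n$. Moreover $\operatorname{Re}P''>0$ on the segment $\ell+i[-\eta_1,\eta_1]$.

Insert (29) into Cauchy's integral over the circle of radius $X=e^\ell/\varepsilon$. Laplace's method gives

$$F_{mn}=\frac{B}{\Gamma(\beta-2)\sqrt{2\pi P''(\ell)}}\;n^{\beta-7/2}\,X^{-m}\,Y_*^{-n}\,(1+o(1)). \tag{30}$$

Here $\Gamma(\beta-2)>0$, and $\ell$, $m/k$ and $n/k$ are analytic functions of $\theta$. This proves part 1 of the Theorem.

### C. The singular streamline

The same bounds on $H_n$ give convergence in the open polydisc of radii $e^\ell/\varepsilon$ and $Y_*(\ell)$. By (28), the point with these coordinates is singular. The boundary arc is therefore $y_2=-P(\ell)$, with $P''>0$ and normal $(P',1)$.

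Cauchy's estimates on polydiscs of radius proportional to $\zeta$ allow us to differentiate (28). Since $\zeta=-P(\ell)-y_2$,

$$\omega\sim(2-\beta)(1-\beta)\,B\,\big[(\varepsilon P'+c)^2+\sigma^2\big]\,\zeta^{-\beta}.$$

This proves part 2.

The arc lies on the streamline $\tau=0$, $x>0$. Its slope $(c-g_*)/\varepsilon$ stays bounded as $x\to0$, so the streamline has a finite endpoint. Along it the pseudo-velocity is $-u_*\,(1,(c-g_*)/\varepsilon)$, and $u_*\sim x/\beta$ by (13). This proves part 3. ∎

## VII. Conclusion

For well-separated modes at an obtuse angle, the scaling law observed by PMFB holds, and its exponent is given by (2). The mechanism of their passive scalar model survives in the nonlinear flow, and in this régime the stagnation point stays at finite distance. Its contraction rate depends on the angle between the modes, which explains the non-universality. Power-law singularities with unbounded vorticity and continuous velocity have $0<\beta<1$, and every value in this range is a limit of exponents of periodic two-mode flows.

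The result has definite limits. The threshold on $\varepsilon$ is not explicit. The proof does not cover directions with $\mathbf k\cdot\mathbf q\ge0$, or pairs at acute or right angles. In particular it does not decide whether $\cos x_1+\cos2x_2$ has $\alpha=8/3$. It does not conflict with the value 3 found in [7], which concerns ratio 2 and directions near the longer wavevector. Finally, as in PMFB, the limit $t\to0$ is taken before $k\to\infty$. Whether the same exponents govern the real flow at a fixed positive time remains open.

## References

[1] W. Wolibner, Math. Z. **37** (1933) 698.

[2] C. Bardos, S. Benachour and M. Zerner, C. R. Acad. Sci. Paris A **282** (1976) 995.

[3] C. Sulem, P.-L. Sulem and H. Frisch, J. Comput. Phys. **50** (1983) 138.

[4] U. Frisch, T. Matsumoto and J. Bec, *Singularities of Euler flow? Not out of the blue!*, J. Stat. Phys. **113** (2003) 761.

[5] T. Matsumoto, J. Bec and U. Frisch, *The analytic structure of 2D Euler flow at short times*, Fluid Dyn. Res. **36** (2005) 221.

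[6] W. Pauls, T. Matsumoto, U. Frisch and J. Bec, *Nature of complex singularities for the 2D Euler equation*, Physica D **219** (2006) 40; arXiv:nlin/0510059.

[7] W. Pauls, *On complex singularities of the 2D Euler equation at short times*, Physica D **239** (2010) 1159; arXiv:0903.3161.

[8] R. von Mises, Z. Angew. Math. Mech. **7** (1927) 425.

[9] W. Walter, *An elementary proof of the Cauchy–Kowalevsky theorem*, Amer. Math. Monthly **92** (1985) 115.

[10] P. Flajolet and A. Odlyzko, *Singularity analysis of generating functions*, SIAM J. Discrete Math. **3** (1990) 216.

[11] Z. Gao and L. B. Richmond, J. Comput. Appl. Math. **41** (1992) 177.
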